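\documentclass{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Clo}{Clo}
\DeclareMathOperator{\Pat}{Pat}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\enc}{enc}
\newcommand{\D}{\mathtt{D}}
\newcommand{\E}{\mathtt{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tl}{\triangleleft}
\newcommand{\gd}{\Vdash}
\newcommand{\br}[2]{\langle #1 \mid #2\rangle}
\newcommand{\tree}{\mathsf{tree}}
\newcommand{\sd}{\mathsf{sd}}
\newcommand{\mon}{\mathsf{mon}}
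\newcommand{\aff}{\mathsf{aff}}

\begin{document}

\title{All Multisorted Boolean Clones up to Minion Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify multisorted Boolean clones up to minion homomorphisms, with no restriction on the number of sorts or on the defining relations. Such a classification was known for clones determined by binary relations and for products of Boolean clones. Our invariant is a class of finite decorated trees. It determines the order completely, and its possible values are described by explicit closure rules. For clones determined by Horn clauses, the values amount to the minor-closed classes of trees. It follows that the whole poset is a countable distributive lattice that contains every finite poset but has no infinite antichain and no infinite ascending chain.
\end{abstract}

\maketitle

\section{Introduction}

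Post \cite{Post} described all clones on a two-element set. On three elements there are already continuum many clones, and no comparable description is in sight. One response is to compare clones more coarsely, by \emph{minion homomorphisms}, the maps that preserve arities and minors. For clones on finite sets, this order corresponds to primitive positive constructions between relational structures \cite{BOP}, a basic tool in the study of constraint satisfaction problems. It has been computed for Boolean clones \cite{BV} and for clones of self-dual operations on three elements \cite{BVZ}.

Multisorted Boolean clones are a natural next class. Their members are tuples of Boolean operations, and they capture how a clone on a larger set acts on its two-element subuniverses. There are only countably many of them by a theorem of Taimanov. David and Zhuk \cite{DZ} gave a new proof, building on Zhuk's theory of key relations \cite{Zhuk}.

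Two parts of the minion homomorphism poset of these clones are known. Barto and Kapytka \cite{BK} classified the clones determined by \emph{binary} relations. Ol\v{s}\'ak \cite{Olsak} classified the \emph{products} of Boolean clones, where any arity is allowed but no relation connects two sorts. Both papers point to the classification of all multisorted Boolean clones as a hard but possibly tractable problem.

Our main result, Theorem~\ref{thm:main}, solves this problem. We introduce finite objects called \emph{patterns}. Apart from three simple additional kinds, they are trees whose edges may be decorated by further such trees. To each multisorted Boolean clone $\cC$ that is not equivalent to the clone of projections we assign a class $\Pat(\cC)$ of patterns, and we prove two statements.
\begin{itemize}
\item There is a minion homomorphism $\cC\to\cC'$ if and only if $\Pat(\cC')\subseteq\Pat(\cC)$.
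\item A class of patterns has the form $\Pat(\cC)$ if and only if it is closed under five elementary reductions, such as edge contraction, and one limit rule.
\end{itemize}
In these terms, the poset of \cite{BK} is the part in which all trees are undecorated paths. Horn clauses already give every minor-closed class of trees. Consequently every finite poset embeds into the full poset, which explains why the answer is a combinatorial description and not a diagram.

Several ideas come from earlier work. The relations we start from are essentially the canonical relations of \cite{DZ}. From \cite{BK} we take the relation $\tl$, the use of lattice terms to define homomorphisms, and a way of correcting self-dual operations. Trees as obstructions for Horn-like problems go back to \cite{FV}, and their connection with regular tree languages is studied in \cite{EPTT}. To obtain clones with finitely many sorts, we adapt the argument that a language closed under a monotone well-quasi-order is regular \cite{EHR,Petkovic}.

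Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:descr} describes the clones by three kinds of constraints and constructs the operations needed later. The classification is proved in Section~\ref{sec:classif}. Section~\ref{sec:conseq} derives properties of the poset, and Section~\ref{sec:concl} lists what remains open.

\section{Clones and minion homomorphisms}\label{sec:prelim}

\subsection{Multisorted Boolean clones}

Let $\Omega$ be a finite nonempty set of variables. We identify tuples in $\{0,1\}^\Omega$ with subsets of $\Omega$, so a Boolean operation is a map $f\colon 2^\Omega\to\{0,1\}$. Its \emph{dual} is $f^d(A)=1-f(A^c)$, where $A^c=\Omega\setminus A$. Its \emph{minor} along $\alpha\colon\Omega\to\Omega'$ is the operation $B\mapsto f(\alpha^{-1}(B))$. We call $f$ \emph{idempotent} if $f(\emptyset)=0$ and $f(\Omega)=1$, and \emph{linear} if $f(A)=|A\cap Z|\bmod 2$ for some $Z$. It \emph{depends only on $A$} if $f(B)=f(B')$ whenever $A\cap B=A\cap B'$. An operation that depends only on $A$ and only on $A'$ depends only on $A\cap A'$.

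A \emph{$k$-sorted Boolean clone} is a set of $k$-tuples $f=(f_1,\dots,f_k)$ of Boolean operations of a common arity that contains the projections and is closed under composition, both taken componentwise. It is idempotent if all components of its members are. Each coordinate of a \emph{relation} $R\subseteq\{0,1\}^r$ has a sort in $\{1,\dots,k\}$, and $f$ acts on a coordinate of sort $i$ by $f_i$. A clone consists of exactly the tuples that preserve all its invariant relations (see \cite[Section 2]{BK}). The invariant relations of an idempotent clone are closed under intersections and under substituting constants.

\subsection{Minion homomorphisms}

A \emph{minion homomorphism} is a map between clones that preserves arities and commutes with taking minors. We write $\cC\le\cC'$ if there is one from $\cC$ to $\cC'$. The clones are \emph{equivalent} if $\cC\le\cC'\le\cC$. The clone $\cP$ of Boolean projections is a least element, and the clone $\cT$ on a one-element set is a greatest element. We regard $\cT$ as the Boolean clone with no sorts. Since $\wedge$, $\vee$ and ${}^d$ commute with taking minors, so does every map whose components are given by fixed terms in these operations.

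The following reduction is standard \cite{BOP,BK}.

\begin{lemma}\label{lem:idem}
Every multisorted Boolean clone $\cC$ is equivalent to an idempotent one.
\end{lemma}

\begin{proof}
Take a unary $e\in\cC$ with as many constant components as possible, and let $J$ be the set of the other sorts. For $f\in\cC$, the unary minor $\hat f$ is bijective on the sorts in $J$, since otherwise $\hat f\circ e$ would have more constant components. Hence $f\mapsto(\hat f\circ f)|_J$ is a minion homomorphism to the idempotent part of $\cC|_J$. The map $f|_J\mapsto e\circ e\circ f$ is a well-defined minion homomorphism back.
\end{proof}

\subsection{Well-quasi-orders}

A quasi-order is a \emph{well-quasi-order} (wqo) if every infinite sequence has an infinite nondecreasing subsequence. We also use the stronger notion of a \emph{better-quasi-order} (bqo), but only through the following known facts \cite{NW,NW2,Laver}; see \cite{Pequignot} for a survey.
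\begin{enumerate}[label=(Q\arabic*)]
\item A bqo is a wqo, and its down-sets form a wqo under inclusion. If $Q$ is a bqo and $\varphi\colon Q'\to Q$ is such that $\varphi(x)\le\varphi(y)$ implies $x\le y$, then $Q'$ is a bqo.
\item Finite quasi-orders and finite products of bqos are bqos. Finite sequences over a bqo form a bqo, where one sequence is below another if it is termwise below a subsequence. The same therefore holds for finite multisets.
\item Finite rooted trees with nodes labeled from a finite set form a bqo under \emph{embeddings}, that is, injections that preserve labels and nearest common ancestors.
\end{enumerate}

\section{Descriptions}\label{sec:descr}

\subsection{Saturated descriptions}

It is convenient to treat a component of an operation and its dual on an equal footing. We write multisets as $[\ell_1,\dots,\ell_r]$ and their union as $+$.

\begin{definition}
A \emph{description} $\D$ consists of
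\begin{itemize}
\item a finite set $L$ of \emph{literals} with an involution $\ell\mapsto\bar\ell$, whose fixed points are called \emph{self-dual};
\item a set of nonempty finite multisets of literals, called \emph{clauses};
\item a relation $u\gd\ell$ on $L$, read \emph{$u$ guards $\ell$}, such that $u\gd\ell$ implies $u\gd\bar\ell$;
\item a set of self-dual literals, called \emph{affine}.
\end{itemize}
The set $\Clo(\D)$ consists of the families $f=(f_\ell)_{\ell\in L}$ of idempotent Boolean operations of a common arity such that $f_{\bar\ell}=f_\ell^d$ and
\begin{itemize}
\item if $[\ell_1,\dots,\ell_r]$ is a clause and $f_{\ell_i}(A_i)=1$ for all $i$, then $\bigcap_iA_i\ne\emptyset$;
\item if $u\gd\ell$ and $f_u(A)=1$, then $f_\ell$ depends only on $A$;
\item if $\ell$ is affine, then $f_\ell$ is linear.
\end{itemize}
\end{definition}

Choose one literal from each pair $\{\ell,\bar\ell\}$ as a sort. Read $\ell(x)$ as $x=1$ for a chosen literal and as $x=0$ otherwise. The three conditions then say that $f$ preserves the relations
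\[
\neg\bigl(\ell_1(x_1)\wedge\dots\wedge\ell_r(x_r)\bigr),\qquad u(z)\rightarrow x=y,\qquad x+y+z=0,
\]
respectively, and self-duality is the preservation of $x\ne y$. Thus $\Clo(\D)$ is an idempotent multisorted Boolean clone.

We write $\ell\tl m$ if $[\ell,\bar m]$ is a clause; equivalently, $\bar m\tl\bar\ell$. This constraint says that $f_\ell(A)\le f_m(B)$ whenever $A\subseteq B$. A literal with $\ell\tl\ell$ is called \emph{monotone}.

\begin{definition}
A description is \emph{saturated} if the following hold.
\begin{enumerate}[label=(S\arabic*)]
\item All singletons, and all nonempty submultisets of clauses, are clauses.
\item If $C+[\ell]$ and $C'+[\bar\ell]$ are clauses and $C+C'$ is nonempty, then $C+C'$ is a clause.
\item If $u\gd\ell$ and $C+[\ell]$ is a clause, then so is $C+[\ell,u]$.
\item If $v\tl u\gd\ell$, then $v\gd\ell$.
\item If $[u,\ell,\bar\ell]$ is a clause, then $u\gd\ell$.
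\item If $u\tl\ell$ and $\ell$ is affine, then $u\gd\ell$.
\item The relation $\tl$ is antisymmetric, and no self-dual literal guards itself.
\end{enumerate}
\end{definition}

In a saturated description, $\tl$ is transitive by (S2). By (S1) and (S3), $u\gd\ell$ implies $u\tl\ell$ and $u\tl\bar\ell$. No affine literal is monotone, by (S6) and (S7).

\begin{lemma}\label{lem:horn}
Let $\D$ be saturated, and let $S$ be its set of self-dual literals. There is a partition $L=H\cup S\cup\bar H$, where $\bar H=\{\bar h:h\in H\}$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every clause has at most one entry outside $H$, or it has exactly two and they are the same self-dual literal.
\item If $u\gd\ell$, then $u\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an injection $w\colon L\to\mathbb Z$ such that $\ell\tl m$ implies $w(\ell)\le w(m)$, and put $\rho(\ell)=w(\ell)-w(\bar\ell)$. Then $\rho(\bar\ell)=-\rho(\ell)$, and $\rho$ vanishes exactly on $S$. Moreover, $\rho(\ell)<\rho(m)$ whenever $\ell\tl m$ and $\ell\neq m$. Let $H=\{\ell:\rho(\ell)<0\}$.

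If $\ell,m\notin H$ are two entries of a clause, then $\ell\tl\bar m$ and $\rho(\ell)\ge0\ge\rho(\bar m)$, so $\ell=m\in S$. Three such entries would give $\ell\gd\ell$ by (S5), contrary to (S7). This proves (a). For (b) we may assume $\rho(\ell)\le 0$. As $u\tl\ell$, either $\rho(u)<0$ or $u=\ell\in S$, and (S7) excludes the latter.
\end{proof}

We fix such a partition for each saturated description.

\begin{lemma}\label{lem:simple}
Let $\D$ be saturated. For $h\in H$, let $f_h$ be the conjunction of all variables and $f_{\bar h}=f_h^d$. For $m\in S$, let $f_m$ be any idempotent operation with $f_m=f_m^d$ that is monotone if $m$ is monotone and linear if $m$ is affine. Then $f\in\Clo(\D)$. In particular, $\Clo(\D)\not\le\cP$.
\end{lemma}

\begin{proof}
For $h\in H$ we have $f_h(A)=1$ only if $A=\Omega$. So the guard conditions are vacuous, and each clause reduces to its entries outside $H$. A single entry is handled by idempotence. Two entries $[m,m]$ are handled by the monotonicity and self-duality of $f_m$.

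Taking each $f_m$ to be the ternary majority operation $\maj$ or $x+y+z$ gives a symmetric ternary member of $\Clo(\D)$. The clone $\cP$ has none.
\end{proof}

\subsection{Existence}

The next theorem is a variant of results in \cite{Zhuk,DZ}. In particular, the first step of its proof is Zhuk's description of Boolean key relations, in the idempotent case. We give a full proof.

\begin{theorem}\label{thm:descr}
Every multisorted Boolean clone that is not equivalent to $\cP$ is equivalent to $\Clo(\D)$ for a saturated description $\D$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:idem}, we may assume that the clone $\cC$ is idempotent. No sort carries only projections, since otherwise $\cC\le\cP$. For each sort $i$ introduce two literals, standing for $f_i$ and $f_i^d$. Identify two literals if they stand for the same operation for every $f\in\cC$. Let $\D$ consist of all the constraints that hold throughout $\cC$.

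\emph{The description is saturated.} For (S1), use idempotence and put $\Omega$ in the omitted positions. For (S2), suppose that $C+C'$ is violated, and let $A$ be the intersection of the sets used for $C$. Then $f_\ell(A^c)=0$, so $f_{\bar\ell}(A)=1$, and $C'+[\bar\ell]$ is violated. For (S3), note that $f_u(A)=f_\ell(B)=1$ gives $f_\ell(A\cap B)=1$. Rule (S4) is clear.

For (S5), if $f_u(A)=f_\ell(B)=1$ and $A\cap B=A\cap B'$, then $f_{\bar\ell}(B'^c)=0$, so $f_\ell(B')=1$. For (S6), if $f_u(A)=1$, then the linear operation $f_\ell$ equals $1$ on all supersets of $A$, so it depends only on $A$. Antisymmetry holds because of the identification of literals. Finally, suppose that $\ell$ is self-dual and $\ell\gd\ell$. If $f_\ell$ depends on the variable $j$, then $f_\ell(A)=1$ implies $j\in A$. By self-duality $f_\ell$ is a projection. This cannot hold for all $f\in\cC$, so (S7) follows.

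It remains to show that $\Clo(\D)$ preserves every invariant relation of $\cC$. Each such relation is an intersection of invariant relations that are maximal subject to omitting some tuple $\beta$. Let $R$ be one of these, and let $W$ be its complement.

\emph{The set $W$ is an affine subspace.} Move the origin to $\beta$, and let $\alpha\in W$. By maximality, $0=f(\alpha,r_1,\dots,r_n)$ for some $f\in\cC$ and $r_j\in R$. The map $\Psi(x)=f(x,r_1,\dots,r_n)$ acts coordinatewise and sends $R$ into $R$. On each coordinate $i$ it either is constantly $0$ or adds $\alpha_i$. Let $J$ be the set of coordinates of the second kind.

The map $\Psi^2$ substitutes $0$ outside $J$ and fixes the coordinates in $J$. So $\{x:\Psi^2(x)\in R\}$ is invariant, contains $R$, and omits $0$. It therefore equals $R$. Thus membership in $R$ depends only on the coordinates in $J$, which gives $R+\alpha=R$. Hence $W$ is closed under addition.

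\emph{The shape of $R$.} Return to the original coordinates and separate those that are constant on $W$. Then $R$ has the form
\[
u_1(x_1)\wedge\dots\wedge u_k(x_k)\ \rightarrow\ y\notin W',
\]
where the affine space $W'$ has no constant coordinate. The complement $R'$ of $W'$ is invariant. If $W'$ has codimension $0$, then $R$ is empty or given by a clause of $\D$.

Suppose that the codimension is $1$, so $R'$ is a linear equation with $s\ge2$ variables. Substituting constants for all but two of them shows that their sorts all give the same pair $\{\ell,\bar\ell\}$. If $s\ge 3$, we obtain both $=$ and $\ne$ in this way, as well as an equation in three variables, so $\ell$ is affine. In either case $\Clo(\D)$ preserves $R'$. Substituting constants in $R$ shows that $u_j\gd\ell$ for every $j$.

Now apply $f\in\Clo(\D)$ to tuples from $R$, and assume that the result satisfies the premise of $R$. Then $f_\ell$ depends only on those arguments that satisfy the premise. These arguments satisfy $R'$, and hence so does the result.

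We finally exclude codimension at least $2$. Write $W'$ as the graph of nonconstant affine functions $y_j=\varphi_j(z)$. Projecting out a coordinate of $W'$ keeps the complement invariant, as it amounts to intersecting the results of two substitutions. Project out all $y_j$ with $j\ge3$ and fix suitable variables among $z$. We arrive at one of the spaces
\[
\{y_1=z_1+c_1,\ y_2=z_1+c_2\}\qquad\text{or}\qquad\{y_1=z_1+c_1,\ y_2=z_2+c_2\}.
\]

In the first case, there are clauses $[\ell_1,\ell_2,\ell_3]$ and $[\bar\ell_1,\bar\ell_2,\bar\ell_3]$. Then $\ell_i\tl\bar\ell_j\tl\ell_i$ for $i\ne j$, so all these literals are one self-dual literal. It guards itself by (S5), a contradiction.

In the second case, the complement is a disjunction of two equations, each of which is invariant. After negating variables we obtain an invariant relation $x=x'\vee y=y'$, where $x,x'$ have one sort $i$ and $y,y'$ have one sort $j$. If $f_i$ depended on a variable $a$ and $f_j$ on a variable $b\neq a$, then $f$ would violate this relation. So $f_i$ is always a projection, again a contradiction.
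\end{proof}

\subsection{Operations with prescribed values}

Throughout this subsection, $\D$ is saturated. Fix $\Omega$. An \emph{atom} is a pair $(\ell,A)$ with $A\subseteq\Omega$, and its \emph{negation} is $(\bar\ell,A^c)$. Let $\sigma$ be a set of atoms, called \emph{true}, that includes all $(\ell,\Omega)$. Put
\[
V(\ell)=V(\bar\ell)=\bigcap\{A: (u,A)\text{ is true for some }u\gd\ell\},
\]
where the empty intersection is $\Omega$. We call $\sigma$ \emph{consistent} if
\begin{enumerate}[label=(C\arabic*)]
\item there is no clause $[\ell_1,\dots,\ell_r]$ with true atoms $(\ell_i,A_i)$ such that $\bigcap_i A_i=\emptyset$;
\item there are no true atoms $(\ell,B)$ and $(\bar\ell,B')$ with $B\cap V(\ell)=V(\ell)\setminus B'$;
\item for each affine $\ell$ there is $Z_\ell\subseteq V(\ell)$ such that $|B\cap Z_\ell|$ is odd for all true $(\ell,B)$.
\end{enumerate}

\begin{lemma}\label{lem:extend}
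If $\sigma$ is consistent, then some $f\in\Clo(\D)$ satisfies $f_\ell(A)=1$ for all $(\ell,A)\in\sigma$.
\end{lemma}

\begin{proof}
It suffices to extend $\sigma$ to a consistent set that contains each atom or its negation. We shall do this without changing the sets $V(\ell)$. These are nonempty by (C2).

First, for each affine $m$, add all atoms $(m,B)$ with $|B\cap Z_m|$ odd. This decides all atoms of $m$, since $|Z_m|$ is odd. As $m$ guards nothing, only (C1) needs a check. The other entries of a clause containing $m$ guard $m$ by (S6). Their sets therefore contain $Z_m$, which meets $B$.

We add the remaining atoms one at a time. Call an undecided atom $(m,B)$ \emph{forced} if
\begin{enumerate}[label=(F\arabic*)]
\item there are a clause $[\ell_1,\dots,\ell_r,\bar m]$ and true atoms $(\ell_i,A_i)$ with $\bigcap_iA_i\subseteq B$, or
\item there is a true atom $(m,B')$ with $B'\cap V(m)=B\cap V(m)$.
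\end{enumerate}

An atom and its negation cannot both be forced. Two reasons (F1) contradict (C1) by (S2), and two reasons (F2) contradict (C2). Suppose that $(m,B)$ is forced by (F2), and its negation by (F1) through a clause $C+[m]$. Use $(m,B')$ for the entry $m$ of this clause, and use (S3) to append all true atoms whose literals guard $m$. The resulting sets have empty intersection, contrary to (C1).

Adding a forced atom $(m,B)$ changes no $V(\ell)$. Indeed, let $m\gd\ell$. In case (F1) we have $\ell_i\tl m$, so $\ell_i\gd\ell$ and $V(\ell)\subseteq\bigcap_i A_i\subseteq B$. In case (F2), every literal guarding $m$ guards $\ell$ by (S4), so $V(\ell)\subseteq V(m)\cap B'\subseteq B$.

Now take an undecided atom and its negation. If one of them is forced, add it. Otherwise add one whose literal is outside $H$; by Lemma~\ref{lem:horn}, this also changes no $V(\ell)$. A new violation of (C1) may be assumed to use the added atom exactly once, by (S1). A new violation of (C2) uses it exactly once because $V(m)\ne\emptyset$. Either violation would show that the negation of the added atom was forced, which is not the case.
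\end{proof}

A \emph{type} is a set $p\subseteq L$ such that $\ell\in p$ and $\ell\tl m$ imply $m\in p$. If $p$ is a type, then so is $p^*=\{\ell:\bar\ell\notin p\}$. For $f\in\Clo(\D)$, the set $\tau_f(A)=\{\ell:f_\ell(A)=1\}$ is a type, and $\tau_f(A^c)=\tau_f(A)^*$. A literal $\ell\in p$ is \emph{minimal} in $p$ if no other $m\in p$ satisfies $m\tl\ell$. In that case $p\setminus\{\ell\}$ is a type.

\begin{lemma}\label{lem:witness}
Let $p_1,\dots,p_r$ be types, where $r\ge 2$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that no clause $[\ell_1,\dots,\ell_r]$ has $\ell_i\in p_i$ for all $i$. Then there are $f\in\Clo(\D)$ and sets $A_i$ with $\tau_f(A_i)=p_i$ and $\bigcap_iA_i=\emptyset$.
\item Suppose that $r=3$ and $p_3=p_2\setminus\{\ell\}$, where $\ell$ is minimal in $p_2$ and no member of $p_1$ guards $\ell$. Then there are $f\in\Clo(\D)$ and sets $A_i$ with $\tau_f(A_i)=p_i$ and $A_1\cap A_2=A_1\cap A_3$.
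\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Omega=\{0,1\}^r\setminus\{1\dots1\}$ in (a) and $\Omega=\{0,1\}^3\setminus\{110,101\}$ in (b). Let $A_i=\{\omega\in\Omega:\omega_i=1\}$. The sets $\emptyset,\Omega,A_i,A_i^c$ are pairwise distinct, and we call them \emph{basic}. Let the true atoms be all $(m,\Omega)$, the atoms $(m,A_i)$ with $m\in p_i$, and the atoms $(m,A_i^c)$ with $m\in p_i^*$. By Lemma~\ref{lem:extend}, it suffices to check consistency.

We start with (C1). No violation uses both $A_i$ and $A_i^c$, because $p_i$ is a type. In (a), a violation must therefore use all the $A_i$, contrary to the assumption. In (b), it must use either $A_1,A_2^c,A_3$ or $A_1,A_2,A_3^c$. The first option gives $m\tl m'$ with $m\in p_3$ and $m'\notin p_2$, which is impossible. The second gives a clause $[u,m,\bar m']$ with $u\in p_1$, $m\in p_2$ and $m'\notin p_3$. Then $m\tl m'$, so $m'=\ell$, and $m=\ell$ by minimality. Now (S5) yields $u\gd\ell$, a contradiction.

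For (C2) and (C3), fix a literal $m$. Give a basic set $B$ the value $1$ if $(m,B)$ is true, and $0$ otherwise. Condition (C2) says that basic sets which agree on $V(m)$ have the same value.

If a literal guarding $m$ is true on a basic set, then both $m$ and $\bar m$ are true on it. So that set has value $1$ and its complement has value $0$. Thus $V(m)=Q\cap\Omega$ for a subcube $Q$ obtained by fixing some coordinates, and on those coordinates the values agree with $Q$.

Suppose that $V(m)$ affinely spans $Q$. Then two distinct basic sets can agree on $V(m)$ only if both are constant on $Q$, so (C2) holds. The point whose coordinates are the values of $A_1,\dots,A_r$ lies in $Q$. It is therefore the sum of an odd number of points of $V(m)$, and for affine $m$ these points form a set $Z_m$ as in (C3).

It remains to treat the subcubes that are not spanned. In (a), these are the subcubes of dimension at most one that contain $1\dots1$. For every fixed coordinate $i$ there is then $u_i\in p_i$ guarding $m$. By (S3), these $u_i$ form a clause together with $m$, and also together with $\bar m$. The assumption implies that there is a free coordinate $j$ and that $m,\bar m\notin p_j$. So $V(m)$ is a single point, and a basic set has value $1$ exactly when it contains this point. Both conditions follow.

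In (b), a subcube that is not spanned either fixes $\omega_2$ and $\omega_3$ to different values, or fixes $\omega_1=1$. In the first case both $m$ and $\bar m$ lie in $p_2\setminus p_3$, so $m=\bar m=\ell$, and some $u\in p_2$ guards $\ell$. Minimality gives $u=\ell$, contrary to (S7). In the second case a member of $p_1$ guards $m$, so $\ell\notin\{m,\bar m\}$. Hence $A_2$ and $A_3$ have the same value, and so do their complements. As $V(m)\subseteq\{100,111\}$, this gives (C2). For (C3), take $Z_m=\{111\}$ if $m\in p_2$ and $Z_m=\{100\}$ otherwise.
\end{proof}

\section{The classification}\label{sec:classif}

\subsection{Patterns}

\emph{Branches} are defined inductively. If $t_1,\dots,t_r$ are branches, where $r\ge0$, and $G$ is a finite multiset of branches, then $t=\br{t_1,\dots,t_r}{G}$ is a branch. The $t_i$ are its \emph{children}, and their order is irrelevant. The members of $G$ are its \emph{guards}. The simplest branch is $\br{}{}$. We write $t^{G'}$ for $t$ with the additional guards $G'$, and $t^s$ for $t^{[s]}$.

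We draw $t$ as a tree. It has a top vertex and an edge, the \emph{stem}, from the top vertex to a distinguished leaf, the \emph{tip}. Each child is \emph{attached} to the top vertex, meaning that its tip is identified with that vertex. The guards are not attached. They are written on the stem as a decoration.

\begin{definition}
A \emph{guarded tree} is a finite tree with at least one edge, in which each edge carries a finite, possibly empty, multiset of branches, called its guards. A \emph{loop} is a formal expression $\sd(G)$, $\mon(G)$ or $\aff(G)$, where $G$ is a finite multiset of branches, again called guards. A \emph{pattern} is a guarded tree or a loop.
\end{definition}

For $r\geq1$, we write $\tree(t_1,\dots,t_r)$ for the guarded tree obtained by attaching the $t_i$ to one vertex. Every guarded tree has this form, with any of its vertices as the center. The vertices, edges and guards \emph{of a pattern} include those inside its guards, at any depth. Within a pattern, only guards have tips.

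\begin{definition}
A \emph{labeling} of a pattern or a branch in a description $\D$ assigns a literal to each oriented edge, such that reversing the orientation changes $\ell$ to $\bar\ell$. The \emph{label of a branch} is the literal on its stem, oriented towards the tip. A loop is also assigned a label. This must be a self-dual literal, which is monotone for $\mon$ and affine for $\aff$. We require that
\begin{itemize}
\item at each vertex other than a tip, the labels of the incoming edges form a clause;
\item if $s$ is a guard of an edge or a loop labeled $\ell$, then the label of $s$ guards $\ell$.
\end{itemize}
The class of patterns that have a labeling in $\D$ is denoted by $\Pat(\D)$. The set of all possible labels of a branch $t$ is denoted by $\Lambda^\D_t$.
\end{definition}

Thus $\ell$ is a label of $\br{t_1,\dots,t_r}{G}$ exactly when there is a clause $[\ell_1,\dots,\ell_r,\bar\ell]$ with $\ell_i\in\Lambda_{t_i}^\D$, and each member of $G$ has a label that guards $\ell$.

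\begin{example}\label{ex}
In these examples all singletons are clauses.
\begin{enumerate}[label=(\alph*)]
\item The constraints $h_i\tl h_j$ for $1\le i<j\le r$ give the unguarded paths with at most $r$ edges. For $r=2k-1$ and $r=2k$, the clones are equivalent to the minions $\mathcal A_k$ and $\mathcal B_k$ of \cite{BK}. An extra self-dual literal adds the loop $\sd()$ and gives $\mathcal D_k$ and $\mathcal C_{k+1}$. The class of all unguarded paths corresponds to $\mathcal B_\infty$. Adding $\sd()$ to it gives $\mathcal C_\infty$, and adding $\mon()$ as well gives $\mathcal D_\infty$.
\item The clauses consisting of at most $r$ copies of $h$ give the stars with at most $r$ edges. For $r\geq 2$, adding $h\tl h$ gives their subdivisions.
\item Let $u\gd g$, and take as clauses the multisets consisting of copies of $u$ and at most one $g$ or $\bar g$. The unguarded trees with a labeling are those with at most one edge not incident with a leaf. A single edge with the guard $\br{}{}$ also has a labeling.
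\end{enumerate}
\end{example}

\begin{definition}\label{def:closed}
The \emph{reductions} are the following operations on patterns. The first four may be applied at any depth.
\begin{enumerate}[label=(R\arabic*)]
\item Contract an edge and discard its guards, unless it is the stem of a guard or the only edge of the tree.
\item Delete or duplicate a guard.
\item Replace a guard by one of its children.
\item Remove a guard from an edge and attach it to an endpoint of that edge other than a tip.
\item Replace $\mon(G)$ or $\aff(G)$ by $\sd(G)$; replace $\sd(G)$ by a single edge with guards $G$; or replace $\mon(G)$ by any path in which every edge has guards $G$.
\end{enumerate}
A \emph{reduct} is the result of finitely many reductions.

For an edge $e$ of a pattern $P$, the \emph{unfolding} $P_{e,n}$ is obtained by subdividing $e$ with $n$ new vertices, erasing the guards of $e$, and attaching a copy of each of these guards to each new vertex.

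A class $\cI$ of patterns is \emph{closed} if it is closed under reductions and satisfies the \emph{limit rule}: if $e$ is an edge of $P$ and $P_{e,n}\in\cI$ for all $n\ge1$, then $P\in\cI$.
\end{definition}

\begin{lemma}\label{lem:closed}
If $\D$ is saturated, then $\Pat(\D)$ is closed.
\end{lemma}

\begin{proof}
Closure under (R1) follows from (S2), and closure under (R4) from (S3). For (R3), the label $v$ of a child of a branch labeled $u$ satisfies $v\tl u$, so (S4) applies. Closure under (R2) and (R5) is immediate.

For the limit rule, take a labeling of $P_{e,n}$ with $n\ge|L|$. Orient the subdivided edge consistently, towards the tip if $e$ is the stem of a guard. Its labels satisfy $\ell_0\tl\ell_1\tl\dots\tl\ell_n$. Two of them coincide, so by antisymmetry two consecutive ones equal the same literal $\ell$. By (S1) and (S5), the labels of the branches attached between these two edges guard $\ell$. We use these labelings for the guards of $e$ and give $e$ the label $\ell$. The conditions at the ends of $e$ hold by (S2), and by (S4) at a tip.
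\end{proof}

\subsection{Collapse}

We first show that the patterns carry all the information needed to construct a minion homomorphism.

\begin{theorem}\label{thm:collapse}
Let $\D$ and $\E$ be saturated. If $\Pat(\E)\subseteq\Pat(\D)$, then $\Clo(\D)\le\Clo(\E)$.
\end{theorem}

\begin{proof}
If a branch $t$ has a label in $\E$, then $\tree(t)\in\Pat(\E)$, so $t$ has a label in $\D$. For $f\in\Clo(\D)$, such a branch $t$, and a literal $m$ of $\E$, put
\[
f_t=\bigwedge_{\ell\in\Lambda_t^\D}f_\ell,\qquad a_m=\bigvee_{t\,:\,m\in\Lambda_t^\E}f_t .
\]
The join is nonempty, since every literal is a label of $\br{}{}$. It has only finitely many distinct terms. So $a_m$ is given by a fixed lattice term and is idempotent. We claim the following, where the constraints are those of $\E$.
\begin{enumerate}[label=(\roman*)]
\item If $[m_1,\dots,m_r]$ is a clause and $a_{m_i}(A_i)=1$ for all $i$, then $\bigcap_iA_i\neq\emptyset$.
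\item If $[m_1,\dots,m_r,\bar m]$ is a clause, $a_{m_i}(A_i)=1$ for all $i$, and $\bigcap_iA_i\subseteq B$, then $a_m(B)=1$.
\item If $u\gd m$ and $a_u(A)=1$, then $a_m$ depends only on $A$.
\end{enumerate}

For (i) and (ii), choose branches $t_i$ with $m_i\in\Lambda^\E_{t_i}$ and $f_{t_i}(A_i)=1$. In (i), $\tree(t_1,\dots,t_r)$ lies in $\Pat(\E)$ and hence in $\Pat(\D)$. The clause of $\D$ at its center gives the claim. In (ii), the branch $t=\br{t_1,\dots,t_r}{}$ has the label $m$ in $\E$. For each $\ell\in\Lambda_t^\D$, the clause at its top vertex gives $f_{\bar\ell}(B^c)=0$. So $f_t(B)=1$.

For (iii), let $a_m(B)=1$ and $A\cap B=A\cap B'$. Choose $s$ and $t$ with $\E$-labels $u$ and $m$ such that $f_s(A)=f_t(B)=1$. Then $m\in\Lambda_{t^s}^\E$. Every $\ell\in\Lambda^\D_{t^s}$ is a label of $t$ and is guarded by a label of $s$, so $f_\ell(B')=f_\ell(B)=1$. Hence $a_m(B')=1$.

Next, let $m$ be a self-dual literal of $\E$. Consider all branches with an $\E$-label that guards $m$. Let $G$ contain one of them for each of the finitely many possible sets $\Lambda^\D_s$. Let $\kappa$ be $\aff$ if $m$ is affine, $\mon$ if $m$ is monotone, and $\sd$ otherwise. Then $\kappa(G)\in\Pat(\E)$, so this loop has a label $\lambda(m)$ in $\D$. By the choice of $G$,
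\begin{enumerate}[label=(\roman*),start=4]
\item if $u\gd m$ and $a_u(A)=1$, then $f_{\lambda(m)}$ depends only on $A$.
\end{enumerate}

With $H$ and $S$ taken in $\E$, define $g_h=a_h$ and $g_{\bar h}=a_h^d$ for $h\in H$. For $m\in S$, define
\[
g_m=\begin{cases}f_{\lambda(m)}&\text{if $m$ is affine,}\\ \maj(f_{\lambda(m)},a_m,a_m^d)&\text{otherwise.}\end{cases}
\]
The map $f\mapsto g$ preserves minors, so it remains to check that $g\in\Clo(\E)$. For $m\in S$, the operation $g_m$ is self-dual, and it is linear if $m$ is affine. The guard conditions follow from (iii), (iv) and Lemma~\ref{lem:horn}(b).

Consider a clause of $\E$ whose entries in $H$ are $h_1,\dots,h_r$. Let $g_{h_i}(A_i)=1$ for all $i$, and put $A=\bigcap_iA_i$. We go through the cases of Lemma~\ref{lem:horn}(a).
\begin{itemize}
\item There is no other entry. Then $A\ne\emptyset$ by (i).
\item The other entry is $\bar h\in\bar H$. If $A\cap B=\emptyset$, then $a_h(B^c)=1$ by (ii), so $g_{\bar h}(B)=0$.
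\item The other entry is a non-affine $m\in S$. If $A\cap B=\emptyset$, then $a_m(B)=0$ by (i) and $a_m^d(B)=0$ by (ii). So $g_m(B)=0$.
\item The other entry is an affine $m$. Each $h_i$ guards $m$ by (S6), so $g_m$ depends only on $A$. If $A\cap B=\emptyset$, then $g_m(B)=g_m(\emptyset)=0$.
\item The other entries are $m,m$ with $m\in S$. Then $m$ is monotone, and so is $g_m$, by (ii) and the choice of $\lambda(m)$. Each $h_i$ guards $m$ by (S5), so $g_m$ depends only on $A$. If $g_m(B)=1$ and $A\cap B\cap B'=\emptyset$, then $g_m(B'^c)\ge g_m(A\cap B)=1$. So $g_m(B')=0$.\qedhere
\end{itemize}
\end{proof}

\subsection{Minion homomorphisms}

We now prove that no further collapse occurs.

\begin{theorem}\label{thm:invariant}
Let $\D$ and $\E$ be saturated. If $\Clo(\D)\le\Clo(\E)$, then $\Pat(\E)\subseteq\Pat(\D)$.
\end{theorem}

\begin{proof}
Let $\xi$ be a minion homomorphism. Types and the sets $H$, $S$ refer to $\D$. Every type $p$ is equal to $\tau_f(\{1\})$ for a unique binary $f\in\Clo(\D)$. For existence, apply Lemma~\ref{lem:witness}(a) to $p$ and $\emptyset$ and take a minor. For a literal $m$ of $\E$, put $X_m(p)=\xi(f)_m(\{1\})$. Since $\xi$ preserves minors,
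\[
\xi(f)_m(A)=X_m(\tau_f(A))\qquad\text{for all $f\in\Clo(\D)$ and all $A$.}
\]
In particular, $X_m(\emptyset)=0$, $X_m(L)=1$ and $X_{\bar m}(p^*)=1-X_m(p)$. Lemma~\ref{lem:witness}(b) gives the following.
\begin{quote}
$(\dagger)$ Let $u\gd m$ in $\E$ and $X_u(p)=1$. If $\ell$ is minimal in a type $q$ and no member of $p$ guards $\ell$, then $X_m(q)=X_m(q\setminus\{\ell\})$.
\end{quote}
Let $p_t$ be the least type containing $\Lambda_t^\D$. By (S4), a member of $p_t$ guards $\ell$ if and only if a member of $\Lambda_t^\D$ does.

\emph{Guarded trees.} We prove by induction on a branch $t=\br{t_1,\dots,t_r}{G}$ that $X_m(p)=1$ whenever $m\in\Lambda^\E_t$ and $p$ is a type containing $\Lambda_t^\D$.

Let $t_0=\br{t_1,\dots,t_r}{}$. The set $\Lambda^\D_{t_0}$ is a type by (S2). Put $q=p\cup\Lambda^\D_{t_0}$. We first show that $X_m(q)=1$. If $r=0$, then $q=L$. Otherwise, by (S2), no clause $[\ell_1,\dots,\ell_r,\bar\ell]$ has $\ell_i\in p_{t_i}$ for all $i$ and $\ell\notin q$. So Lemma~\ref{lem:witness}(a) applies to $p_{t_1},\dots,p_{t_r},q^*$ and provides some $f$. Now $\xi(f)$ satisfies a clause $[m_1,\dots,m_r,\bar m]$ with $m_i\in\Lambda^\E_{t_i}$, and $X_{m_i}(p_{t_i})=1$ by induction. Hence $X_{\bar m}(q^*)=0$, as required.

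We pass from $q$ to $p$ by repeatedly removing a minimal element $\ell$ of $q\setminus p$. Such an $\ell$ is minimal in the current type $q$, because $p$ is a type. It is a label of $t_0$ but not of $t$, so for some $s\in G$ no member of $p_s$ guards $\ell$. On the other hand, $s$ has an $\E$-label $u\gd m$, and $X_u(p_s)=1$ by induction. By $(\dagger)$, the removal does not change $X_m$. This completes the induction.

Since $X_m(\emptyset)=0$, every branch with a label in $\E$ has a label in $\D$. Every guarded tree is of the form $\tree(t)$, so this settles guarded trees.

\emph{Loops.} Let $\kappa(G)$ have the label $m$ in $\E$. Consider the sets $\bar H\cup S'$ with $S'\subseteq S$. By Lemma~\ref{lem:horn}(a), each is a type in which the members of $S'$ are minimal. This family is closed under ${}^*$, and $m$ is self-dual, so $X_m$ is not constant on it. Hence there are a type $q$ in the family and $\ell\in q\cap S$ such that
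\[
X_m(q)\ne X_m(q'),\qquad\text{where }q'=q\setminus\{\ell\}.
\]
We show that $\ell$ is a label of $\kappa(G)$ in $\D$. By $(\dagger)$ and the first part of the proof, every $s\in G$ has a $\D$-label that guards $\ell$.

Suppose that $\kappa=\mon$ but $\ell$ is not monotone. Then Lemma~\ref{lem:witness}(a) applies both to $q,(q')^*$ and to $q',q^*$. It gives an operation with sets $A\subseteq B$ of types $q$ and $q'$, and another with sets $A\subseteq B$ of types $q'$ and $q$. As $m$ is monotone, $X_m(q)=X_m(q')$, a contradiction.

Suppose that $\kappa=\aff$ but $\ell$ is not affine. Use Lemma~\ref{lem:simple} to define ternary $f,f'\in\Clo(\D)$ as follows. For $k\in S\setminus\{\ell\}$, let $f_k=f'_k$ be the first projection if $k\in q$ and the second projection otherwise. Let $f_\ell$ be the first projection and $f'_\ell=\maj$. Then $\tau_f$ and $\tau_{f'}$ agree on $\{2\}$ and on $\{3\}$, while on $\{1\}$ they equal $q$ and $q'$. The operations $\xi(f)_m$ and $\xi(f')_m$ are linear and idempotent, so the values of each on the three singletons sum to $1$ modulo $2$. Again $X_m(q)=X_m(q')$, a contradiction.
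\end{proof}

\subsection{Realization}

It remains to find a description for every closed class. The main difficulty is that it must have finitely many literals, and for this we need a well-quasi-order on branches.

A \emph{step} is a map on branches of the form $x\mapsto\br{x,t_1,\dots,t_r}{G}$ or $x\mapsto\br{t_1,\dots,t_r}{G+[x]}$. A \emph{context} is a map from branches to patterns of the form
\[
K(x)=\kappa\bigl(\theta_n(\cdots\theta_1(x^G)\cdots),\,t_1,\dots,t_r\bigr),
\]
where $\kappa\in\{\tree,\sd,\mon,\aff\}$, $n,r\ge0$, and the $\theta_i$ are steps. It is \emph{plain} if $G$ is empty.

We write $t\preceq t'$ if $K(t)$ is a reduct of $K(t')$ for every plain context $K$. This is a quasi-order preserved by steps. We write $t\preceq_1t'$ if the children of $t$ are $\preceq$-below distinct children of $t'$, and each guard of $t$ is $\preceq$-below some guard of $t'$. Two observations will be used.
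\begin{enumerate}[label=(E\arabic*)]
\item If $t\preceq_1t'$, then $t^G\preceq t'^G$ for all $G$.
\item If $t$ is a child or a guard of $t'$, then $t\preceq t'$.
\end{enumerate}
For (E1), contract the surplus children, adjust the guards by (R2), and reduce the remaining children and guards. For (E2), a guard can first be turned into a child by (R4). If $t'$ occurs as a guard, apply (R3). Otherwise contract the stem of $t'$ and its other children.

\begin{lemma}\label{lem:bqo}
Branches are a bqo under $\preceq$ and under $\preceq_1$. Patterns are a bqo under the reduct relation.
\end{lemma}

\begin{proof}
Encode a branch $t$ by a rooted tree $\enc(t)$ as follows. The root has label $0$. Below it are \emph{two} copies of $\enc(s)$ for each guard $s$, and one node with label $1$. Below that node is $\enc(t_i)$ for each child $t_i$. We show by induction on $t'$ that an embedding of $\enc(t)$ into $\enc(t')$ implies $t\preceq t'$.

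If the root is not mapped to the root, use induction and (E2). Otherwise, distinct subtrees below the root are mapped into distinct subtrees below the root. For each guard $s$ of $t$, at least one of the two copies of $\enc(s)$ is therefore mapped into the encoding of a guard $s'$ of $t'$. So $s\preceq s'$.

The node with label $1$ below the root is mapped to the corresponding node of a branch $t''$, which is either $t'$ or nested in $t'$. By induction, the children of $t$ are $\preceq$-below distinct children of $t''$. If $t''=t'$, then $t\preceq_1t'$. Otherwise $t''$ is $\preceq$-below a child or a guard of $t'$. Let $G'$ be the guards of $t'$. Then $\br{t''}{G'}\preceq t'$, where we use (R2) and (R4) in the case of a guard. Contracting the stem of $t''$ and applying (E1) gives $t\preceq t'$.

By (Q1) and (Q3), $\preceq$ is a bqo. The other statements follow from (Q2), because $\kappa(t_1,\dots,t_r)$ is a reduct of $\kappa(t'_1,\dots,t'_{r'})$ whenever the $t_i$ are $\preceq$-below distinct $t'_j$.
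\end{proof}

Fix a closed class $\cI$. We write $t\sqsubseteq t'$ if $K(t')\in\cI$ implies $K(t)\in\cI$ for every context $K$. This quasi-order is preserved by steps and by adding guards. It contains $\preceq_1$ by (E1).

\begin{lemma}\label{lem:finite}
The quasi-order $\sqsubseteq$ has finitely many equivalence classes.
\end{lemma}

\begin{proof}
A context is given by $\kappa$, the multisets $G$ and $[t_1,\dots,t_r]$, and a sequence of steps. Each step is given by its form and two multisets of branches. Comparing these data as in (Q2) defines a wqo $\le$ on contexts. By (E1) and (E2), if $K\le K'$, then $K(x)$ is a reduct of $K'(x)$ for every $x$.

If there were infinitely many classes, Lemma~\ref{lem:bqo} would give pairwise inequivalent branches $t_1\sqsubseteq t_2\sqsubseteq\cdots$. Choose contexts $K_i$ with $K_i(t_i)\in\cI$ and $K_i(t_{i+1})\notin\cI$, and then $i<j$ with $K_i\le K_j$. From $K_j(t_j)\in\cI$ we get $K_i(t_j)\in\cI$, and hence $K_i(t_{i+1})\in\cI$. This is a contradiction.
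\end{proof}

\begin{theorem}\label{thm:realize}
Every closed class $\cI$ is equal to $\Pat(\D)$ for a saturated description $\D$.
\end{theorem}

\begin{proof}
Let $H$ contain one representative of each equivalence class of branches $t$ with $\tree(t)\in\cI$. This set is finite by Lemma~\ref{lem:finite}. Every branch that occurs in a member of $\cI$, at any depth, has a representative, by (E2) and closure under reductions.

We define a description $\D_0$. It has two distinct literals $h,\bar h$ for each $h\in H$. It also has a self-dual literal $m_{\kappa,U}$ for each loop $\kappa(U)\in\cI$ with $U\subseteq H$. The constraints are as follows, where $h,h_i,u\in H$.
\begin{itemize}
\item $[h_1,\dots,h_r]$ is a clause if $\tree(h_1,\dots,h_r)\in\cI$.
\item $[h_1,\dots,h_r,\bar h]$ is a clause if $\br{h_1,\dots,h_r}{}\sqsubseteq h$.
\item $u\gd h$ and $u\gd\bar h$ if $h^u\sqsubseteq h$.
\item For $m=m_{\kappa,U}$, the singleton $[m]$ is a clause, and $u\gd m$ for all $u\in U$. Moreover, $[m,m]$ is a clause if $\kappa=\mon$, and $m$ is affine if $\kappa=\aff$.
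\end{itemize}
All singletons are clauses, and $\D_0$ has the following property.
\begin{quote}
$(*)$ Only members of $H$ guard literals. Every clause has at most one entry outside $H$, or it has exactly two and they are the same literal $m_{\mon,U}$.
\end{quote}

\emph{Step 1: $\Pat(\D_0)=\cI$.} Let $t=\br{t_1,\dots,t_r}{G}$ and $s\in G$. Then $\br{t_1,\dots,t_r}{}\sqsubseteq t$ and $t^s\sqsubseteq t$. So we can label a pattern $\kappa(t_1,\dots,t_r)\in\cI$ by giving each nested branch its representative as a label. A loop receives the label $m_{\kappa,U}$, where $U$ is the set of representatives of its guards.

Conversely, induction shows that $t\sqsubseteq h$ whenever $t$ has the label $h\in H$. Indeed, the clause at the top vertex gives this for $t$ without the guards on its stem. The condition $h^u\sqsubseteq h$ then lets us restore these guards one at a time.

Now take a labeled pattern. Suppose that it is a loop labeled $m_{\kappa,U}$, or a tree with an edge so labeled. In the latter case it is a single edge or, if $\kappa=\mon$, a path with this label throughout. Replacing each guard by its label yields a reduct of $\kappa(U)$. So the pattern is in $\cI$.

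Otherwise the pattern is a tree in which each edge has exactly one orientation labeled in $\bar H$. A tree has more vertices than edges, so at some vertex all incoming labels $h_i$ lie in $H$. The pattern is then $\tree(t_1,\dots,t_r)$, where $t_i\sqsubseteq h_i$ and $\tree(h_1,\dots,h_r)\in\cI$. So it is in $\cI$.

\emph{Step 2: adding consequences.} Let $\D_1$ be the closure of $\D_0$ under (S1)--(S4), and under (S5) for literals $\ell$ that are not self-dual. Each rule preserves $(*)$. We claim that $\Pat(\D_1)=\cI$.

A labeling uses finitely many constraints, each of which has a finite derivation. It therefore suffices to show that adding one derived constraint keeps all labeled patterns in $\cI$. We use induction on the number of vertices, edges and loops at which the labeling needs the new constraint. By $(*)$, no loop label becomes monotone. In the first four cases below, we construct a labeled pattern with fewer such places that reduces to the given one.
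\begin{itemize}
\item[(S1)] At a vertex that uses the new clause, attach a copy of $\br{}{}$ for each omitted entry. The original pattern is recovered by (R1).
\item[(S2)] Split a vertex that uses the new clause into two adjacent vertices that use the premises. The original pattern is recovered by (R1).
\item[(S3)] Let a vertex use $C+[\ell,u]$. By $(*)$, all edges of a guard have labels in $H$ when oriented towards its tip. Since $u\in H$, the incoming edge labeled $u$ does not come from the direction of a tip. It is therefore the stem of a branch attached to the vertex. Make this branch a guard of the edge labeled $\ell$. The original pattern is recovered by (R4).
\item[(S4)] At a place that needs $v\gd\ell$, replace each guard $s$ labeled $v$ by $\br{s}{}$, labeled $u$. The original pattern is recovered by (R3).
\item[(S5)] Choose an edge $e$ that needs $u\gd\ell$ and has no other such edge inside its guards. Let $G_1$ consist of its guards labeled $u$, and let $G_2$ consist of the others. Replace $e$ by a long path whose edges are all labeled like $e$ and carry the guards $G_2$. To each inner vertex attach one member of $G_1$, running through $G_1$ cyclically. The inner vertices use the clause $[u,\ell,\bar\ell]$, so the new pattern is in $\cI$ by induction. Every unfolding of the given pattern at $e$ is a reduct of such a pattern, by (R4), (R2) and (R1). The limit rule now applies.
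\end{itemize}

\emph{Step 3: self-dual literals.} We show that if $u\in H$ occurs in a clause of $\D_1$ together with a self-dual $m$, then $u\gd m$. By $(*)$, this gives (S6) and the remaining case of (S5). We use induction on the derivation of the clause. The statement is vacuous in $\D_0$, and (S1) preserves it.

In (S3), if $C+[\ell]$ contains $m$, then either $\ell=m$, or $\ell\in H$ and $u\tl\ell\gd m$. In both cases $u\gd m$. In (S2), say that $m$ occurs in $C$. If $\ell=m$, then both premises contain $m$ and we are done. Otherwise $\ell\in H$ and $\ell\gd m$. Each entry $v$ of $C'$ satisfies $v\tl\ell$, so $v\gd m$ by (S4).

\emph{Step 4: antisymmetry.} Suppose that $\ell\tl\ell'\tl\ell$ in $\D_1$ with $\ell\ne\ell'$. By $(*)$, these literals lie both in $H$ or both in $\bar H$. They are interchangeable in every entry of a clause by (S2), and on the left of $\gd$ by (S4). They are also interchangeable on the right of $\gd$. Indeed, $\ell$ is monotone, so $u\gd\ell$ gives the clause $[u,\ell,\bar\ell]$ by (S3). This gives $[u,\ell',\bar\ell']$, and hence $u\gd\ell'$.

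Identifying all such literals therefore preserves (S1)--(S6), property $(*)$, and the class of labeled patterns. The resulting description $\D$ also satisfies (S7).
\end{proof}

\subsection{Summary}

Let $\cC$ be a multisorted Boolean clone that is not equivalent to $\cP$. We define $\Pat(\cC)=\Pat(\D)$, where $\D$ is any saturated description such that $\Clo(\D)$ is equivalent to $\cC$.

\begin{theorem}\label{thm:main}
The class $\Pat(\cC)$ is well defined and closed, and every closed class of patterns arises in this way. For multisorted Boolean clones $\cC$ and $\cC'$ not equivalent to $\cP$,
\[
\cC\le\cC'\quad\Longleftrightarrow\quad\Pat(\cC')\subseteq\Pat(\cC).
\]
Thus the minion homomorphism poset of all multisorted Boolean clones is isomorphic to the poset of closed classes of patterns, ordered by reverse inclusion, with one new least element added.
\end{theorem}

\begin{proof}
A suitable description exists by Theorem~\ref{thm:descr}. Theorems~\ref{thm:collapse} and~\ref{thm:invariant} show that $\Pat(\cC)$ does not depend on its choice, and they give the displayed equivalence. The class is closed by Lemma~\ref{lem:closed}. By Theorem~\ref{thm:realize}, every closed class is $\Pat(\D)$ for a saturated $\D$, and $\Clo(\D)$ is not equivalent to $\cP$ by Lemma~\ref{lem:simple}. The added least element is the class of $\cP$.
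\end{proof}

\section{The structure of the poset}\label{sec:conseq}

\begin{corollary}\label{cor:lattice}
The minion homomorphism poset of multisorted Boolean clones is a countable distributive lattice with a unique atom. It has no infinite antichain and no infinite strictly ascending chain. Each closed class consists of the patterns that have no reduct in some fixed finite set.
\end{corollary}

\begin{proof}
Intersections of closed classes are closed. So are unions of two closed classes: since $P_{e,n}$ is a reduct of $P_{e,n+1}$, one of the two classes contains all unfoldings at $e$ whenever their union does. The closed classes thus form a distributive lattice, and adding a least element to its dual preserves this. The atom corresponds to the class of all patterns.

Closed classes are down-sets of the bqo in Lemma~\ref{lem:bqo}. Each of them is therefore given by finitely many excluded reducts, which also yields countability. By (Q1), they admit no infinite antichain and no infinite strictly descending chain.
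\end{proof}

For Horn clauses, the guards and loops disappear from the classification. A \emph{Horn clone} is a multisorted Boolean clone, with at least one sort, that is determined by the constants and a set of Horn clauses. We consider trees with at least one edge. A \emph{minor} of a tree is a tree obtained from it by contracting edges.

\begin{corollary}\label{cor:horn}
The minion homomorphism poset of Horn clones is anti-isomorphic to the lattice of nonempty minor-closed classes of finite trees. In particular, every finite poset embeds into it.
\end{corollary}

\begin{proof}
For a saturated $\D$ without self-dual literals, let $\D^\circ$ be obtained by keeping $u\gd\ell$ only when $[u,\ell,\bar\ell]$ is a clause. Then $\D^\circ$ is saturated and labels the same unguarded trees as $\D$. Its guard conditions follow from its clauses, so $\Clo(\D^\circ)$ is a Horn clone by Lemma~\ref{lem:horn}, provided that $L\ne\emptyset$. Conversely, a Horn clone contains the tuple $(\wedge,\dots,\wedge)$. So its description $\D$ from Theorem~\ref{thm:descr} has no self-dual literal, and the clone equals $\Clo(\D^\circ)$.

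The class $\Pat(\D^\circ)$ contains no loops. By (S2), it contains all unfoldings of its members at edges that have guards. Unfolding an innermost such edge lowers the number of edges with guards. By induction and the limit rule, $\Pat(\D^\circ)$ is the least closed class containing its unguarded trees. Theorem~\ref{thm:main} now shows that Horn clones are ordered by reverse inclusion of their classes of unguarded trees. These classes are nonempty and minor-closed.

Let $\cK$ be any nonempty minor-closed class. For a guarded tree $T$, let $U_n(T)$ be the tree obtained by unfolding, with $n$ new vertices, every edge that has guards, starting with the innermost ones. Let $\cI$ consist of the guarded trees $T$ with $U_n(T)\in\cK$ for all $n$. If $T'$ arises from $T$ by one of (R1)--(R4), then $U_n(T')$ is a minor of $U_{2n+1}(T)$. Moreover, $U_n(T)$ is a minor of $U_n(T_{e,n})$. So $\cI$ is closed, and its unguarded trees are exactly $\cK$. Write $\cI=\Pat(\D)$ by Theorem~\ref{thm:realize}. Since $\sd()\notin\cI$, the description has no self-dual literal, and $\Clo(\D^\circ)$ is a Horn clone corresponding to $\cK$.

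Finally, the trees with $n$ edges are pairwise incomparable, and their number is unbounded as $n$ grows. Adding arbitrary sets of them to the class of all smaller trees embeds arbitrarily large Boolean lattices, and hence all finite posets.
\end{proof}

Guards cannot be dispensed with in general. The class in Example~\ref{ex}(c) contains a guarded edge but not its long unfoldings. That clone is therefore not equivalent to a Horn clone, although it contains $(\wedge,\wedge)$.

The classification also applies to ordinary clones. A relation on a finite set has \emph{small projections} if its projection to each coordinate has at most two elements. By \cite[Theorem 5.2]{BK}, if $\Psi$ is a set of such relations of bounded arity, then $\Pol(\Psi)$ is equivalent to a multisorted Boolean clone. This gives the following extension of the result in \cite{BK} for binary relations.

\begin{corollary}
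Consider the clones on finite sets that are determined by relations of bounded arity with small projections. Their minion homomorphism poset embeds into the lattice of Theorem~\ref{thm:main}. In particular, it has no infinite antichain and no infinite strictly ascending chain.
\end{corollary}

\section{Conclusion}\label{sec:concl}

Theorem~\ref{thm:main} determines the equivalence classes of all multisorted Boolean clones and the order between them. For their respective subclasses, \cite{BK} and \cite{Olsak} also compute the minion cores, and we have not done this in general. The cores exist and are unique by \cite[Section 3]{BK}, so each is determined by a closed class of patterns. It would be interesting to read the core directly from that class.

The question in \cite{BK} about multisorted Boolean \emph{minions} determined by pairs of binary relations is not addressed here. Our saturation rules use the fact that the two relations in each pair coincide, so this case seems to need a different invariant.

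\end{document}
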